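# The nucleolus of network bargaining games via minimum mean cycles

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider bargaining between firms, which may sign many contracts, and workers, who may sign one. Bateni, Hajiaghayi, Immorlica and Mahini proved that the nucleolus of this game is computable in polynomial time by pruning a sequence of exponentially large linear programs. We give a short proof that uses no linear programming. The excess of every coalition is a sum of arc slacks in one directed graph on the workers. If every arc has the largest slack on some cycle, a direct comparison shows that the payoffs form the nucleolus. Such payoffs are found by repeatedly contracting a minimum mean cycle, so the algorithm is strongly polynomial. The same decomposition gives short proofs that the stable outcomes form the core, and that the stable and balanced outcomes form its intersection with the prekernel.

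## 1 Introduction

What a worker can ask of a firm depends on who could take her place, and on whose place she could take. Replacements of this kind form chains, and chains close into cycles. Changing the wages can make one replacement on a cycle less tempting, but only by making another more so. This trade-off turns out to determine the *nucleolus*, the division of surplus that treats the worst-off coalitions as well as possible.

Our setting is the *constrained bipartite bargaining game* of Bateni, Hajiaghayi, Immorlica and Mahini [2]. They show that its nucleolus is computable in polynomial time. Their proof starts from the iterated linear programs for the nucleolus and from a description of the core obtained by duality. It then discards all but polynomially many coalitions in four pruning lemmas, two of which divide into further cases. We know of no other published proof for arbitrary firm capacities.

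**Our Results.** We prove this theorem, for arbitrary weights and firm capacities, in three steps.

1. Every excess is a sum of slacks in an *exchange graph*, and every slack is an excess.
2. If each arc has the largest slack on some cycle, the payoffs are the nucleolus.
3. Such payoffs can be computed by an induction that contracts one cycle at a time.

The proof works from the definition of the nucleolus. It needs no iterated linear programs, no criterion for discarding coalitions, and no prior knowledge that the core is nonempty or the nucleolus unique. The only results assumed are the textbook algorithms for minimum-cost flows, shortest paths and minimum mean cycles. The algorithm takes $O(n^4)$ arithmetic operations for $n$ agents, and a known faster subroutine lowers this to $O(n^3)$.

Step 1 also yields the two equivalences that [2] proves for this game between bargaining solutions and cooperative solutions. We do not revisit its results on other games or on local dynamics.

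**Related work.** Stable and balanced outcomes were studied for unit capacities by Kleinberg and Tardos [7]. The closest algorithm to ours is that of Solymosi and Raghavan [16], who find the nucleolus of a one-to-one assignment game using longest paths and cycles in a digraph. Its $O(n^4)$ bound is the one recorded in the survey [3]. When both sides have capacity three, recognizing the nucleolus is NP-hard [9].

The exchange graph is not new. Atay, Núñez and Solymosi [1], simplifying Sotomayor [17], describe the core of our game by the same difference constraints and study the digraph of the tight ones. For the nucleolus, they note a reduction that still leaves exponentially many coalitions. The idea of ignoring a coalition whose excess is a sum of other excesses goes back to Huberman [5] and is developed in [4, 11]. The pruning in [2] is of a similar kind. Liu, Xiao, Chen and Fang [10] decompose excesses along an exchange graph in matroid packing games.

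Step 3 is the balancing algorithm of Schneider and Schneider [15], whose short proof we include. The cycle condition in Step 2 is their *cycle cover* condition [14]. Order-theoretic characterizations of the same potentials appear in [12], and our comparison is in the spirit of Kohlberg's criterion [8]. Our contribution is to identify the nucleolus with this balancing of the exchange graph, and to prove the identification directly.

## 2 Preliminaries

The set $N$ of $n$ agents consists of *firms* $V_1$ and *workers* $V_2$. Firm $i$ has an integer capacity $c_i\ge1$, and each worker has capacity one. Each firm–worker pair has a rational weight $w_{ij}=w_{ji}\ge0$, and $E$ is the set of pairs of positive weight. A set of contracts $M\subseteq E$ is *feasible* if it respects all capacities. It is *optimal* if it is feasible and has maximum weight $w(M)$. An agent is *saturated* if $M$ uses all of its capacity. We write $x(S)=\sum_{u\in S}x_u$.

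### 2.1 Solution Concepts

A *solution* is a feasible $M$ together with shares $z_{uv},z_{vu}\ge0$ summing to $w_{uv}$ for each $(u,v)\in M$. Its *outcome* $x$ assigns to each agent the sum of its shares. Let $m_u$ be the smallest share of $u$ if $u$ is saturated, and $0$ otherwise.

**Definition 2.1.** The *outside option* of $u$ is
$$\alpha_u=\max\bigl(\{0\}\cup\{w_{uv}-m_v:(u,v)\in E\setminus M\}\bigr).$$
A solution is *stable* if $m_u\ge\alpha_u$ for all $u$. It is *balanced* if $z_{uv}-\alpha_u=z_{vu}-\alpha_v$ for all $(u,v)\in M$.

The term $0$ records that an agent may simply walk away, a convention left implicit in [2].

**Definition 2.2.** The *value* $\nu(S)$ of $S\subseteq N$ is the largest weight of a feasible set of contracts inside $S$. The *excess* of $S$ at $x\in\mathbb R^N$ is $\epsilon_x(S)=x(S)-\nu(S)$. The *core* consists of the vectors with $x(N)=\nu(N)$ and no negative excess.

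**Definition 2.3.** For $u\ne v$, let $\mu_x(u,v)=\min\{\epsilon_x(S):u\in S,\ v\notin S\}$. The *prekernel* consists of the vectors with $x(N)=\nu(N)$ and $\mu_x(u,v)=\mu_x(v,u)$ for all $u\neq v$.

### 2.2 A unique outcome

**Definition 2.4** (Schmeidler [13]). Let $\theta(x)$ list the excesses of all subsets of $N$ in nondecreasing order. The *nucleolus* is the outcome for which $\theta(x)$ is lexicographically largest.

Other treatments maximize over all vectors, or all nonnegative vectors, with $x(N)=\nu(N)$. The choice will not matter. The outcome we construct lies in the core and beats every other $y\in\mathbb R^N$ with $y(N)\le\nu(N)$.

### 2.3 Results

The main theorem is Theorem 2.12 of [2], with an explicit running time. Its proof consists of Sections 3.1 and 4.

**Theorem 2.5.** *The nucleolus of the constrained bipartite bargaining game can be computed in strongly polynomial time, with $O(n^4)$ arithmetic operations.*

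Section 3.2 proves the next two statements, which are Theorems 2.9 and 2.10 of [2].

**Theorem 2.6.** *A vector is in the core if and only if it is the outcome of a stable solution.*

**Theorem 2.7.** *A vector is in both the core and the prekernel if and only if it is the outcome of a stable and balanced solution.*

Stability is assumed in the proof of the latter in [2] as well. It cannot be omitted, since $M=\emptyset$ is vacuously balanced.

## 3 Characterizing Solution Concepts

### 3.1 The exchange graph

Fix a feasible $M$. Let $A_i$ be the set of workers of firm $i$, let $R_i=A_i\cup\{i\}$, and let $U$ be the set of unmatched workers. The stars $R_i$ and the singletons of $U$ partition $N$, and we call them the *parts*. Their values sum to $w(M)$. Let $L$ be the set of vectors that give every part excess zero, that is,
$$x_k=0\quad(k\in U),\qquad x_i=\sum_{j\in A_i}(w_{ij}-x_j)\quad(i\in V_1).$$

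A new symbol $0$ stands for an empty position, with $w_{i0}=x_0=0$. Put $A_i^+=A_i$ if $i$ is saturated, and $A_i^+=A_i\cup\{0\}$ otherwise.

The *exchange graph* $D$ has vertex set $V_2\cup\{0\}$. Each arc $a$ has a length $\ell(a)$ and a coalition $S_a$. Loops and parallel arcs are allowed.

- For each firm $i$, each $j\in A_i^+$ and each $k\in(V_2\cup\{0\})\setminus A_i$, there is an *arc of firm $i$* from $j$ to $k$, read as "$i$ replaces $j$ by $k$". Its length is $w_{ij}-w_{ik}$ and its coalition is $(R_i\cup\{k\})\setminus\{j,0\}$.
- For each worker $k$ there is an arc $0\to k$, and for each $k\in U$ also an arc $k\to0$. These *wage arcs* have length $0$ and coalition $\{k\}$.

The graph has $O(n^2)$ arcs. It is strongly connected, since each worker has arcs to and from $0$.

A *potential* $p$ assigns a number to each vertex. The *slack* of an arc $a$ from $j$ to $k$ is
$$\sigma_p(a)=\ell(a)-p_j+p_k .$$
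We regard each $x\in L$ as a potential by restricting it to $V_2\cup\{0\}$.

**Lemma 3.1.** *Every arc $a$ satisfies $\epsilon_x(S_a)=\sigma_x(a)$ for all $x\in L$. Every $S\subseteq N$ has a list of arcs $a_1,\dots,a_r$ such that*
$$\epsilon_x(S)=\sigma_x(a_1)+\dots+\sigma_x(a_r)\qquad\text{for all }x\in L.$$
*For $j\in A_i$, the list has an arc leaving $j$ if $S\cap\{i,j\}=\{i\}$, and an arc entering $j$ if $S\cap\{i,j\}=\{j\}$.*

**Proof.** Suppose $B$ is a set of at most $c_i$ workers. Then $\nu(\{i\}\cup B)=\sum_{k\in B}w_{ik}$, so for $x\in L$,
$$\epsilon_x(\{i\}\cup B)=\sum_{j\in A_i\setminus B}(w_{ij}-x_j)-\sum_{k\in B\setminus A_i}(w_{ik}-x_k).\tag{1}$$
This gives the first claim for the arcs of firms. For wage arcs both sides equal $x_k$, which is $0$ when $k\in U$.

A best set of contracts inside $S$ splits $S$ into stars $\{i\}\cup B$ and lone workers, and the excesses of these pieces sum to $\epsilon_x(S)$. For a lone worker $k$, list the wage arc $0\to k$. For a star, pad the smaller of $A_i\setminus B$ and $B\setminus A_i$ with copies of $0$, and pair the two off. Each pair $(j,k)$ is an arc of firm $i$, because $j=0$ occurs only if $|A_i|<|B|\le c_i$. List these arcs. By (1), their slacks sum to the excess of the star.

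For the last claim, let $j\in A_i$. If $i\in S$ and $j\notin S$, then $j\in A_i\setminus B$ in the star of $i$. If $j\in S$ and $i\notin S$, then $j$ is either lone or a new worker in another firm's star. □

**Corollary 3.2.** *If $M$ is optimal, the core consists of the vectors in $L$ with no negative slack. Each of them is the outcome of a solution with contract set $M$.*

**Proof.** The excesses of the parts sum to $x(N)-\nu(N)$. Hence the core lies in $L$, and every $x\in L$ has $x(N)=\nu(N)$. Now apply Lemma 3.1. For $j\in A_i$, the shares $z_{ji}=x_j$ and $z_{ij}=w_{ij}-x_j$ are the slacks of arcs $0\to j$ and $j\to0$, so they are nonnegative. □

### 3.2 Relating bargaining solutions to cooperative solutions

This subsection is not needed for the nucleolus. Take any solution, with contract set $M$ and outcome $x$. Then $x\in L$, and
$$m_i=\min_{j\in A_i^+}(w_{ij}-x_j),\qquad \alpha_i=\max_{k\in(V_2\cup\{0\})\setminus A_i}(w_{ik}-x_k)$$
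for each firm $i$, while $m_k=x_k$ for each worker $k$. An arc $j\to k$ of firm $i$ has slack $(w_{ij}-x_j)-(w_{ik}-x_k)$. Taking minima shows the following.

- (a) The least slack of an arc of firm $i$ is $m_i-\alpha_i$.
- (b) The least slack of an arc entering a worker $k$ is $m_k-\alpha_k$. The wage arc accounts for the term $0$ in $\alpha_k$.
- (c) The least slack of an arc leaving $j\in A_i$ is $z_{ij}-\alpha_i$.

**Proof of Theorem 2.6.** The only arcs not covered by (a) and (b) are the arcs $k\to0$ with $k\in U$, which have slack zero. So a solution is stable exactly when no slack is negative. In that case no excess is negative, by Lemma 3.1. Since $x(N)=w(M)\le\nu(N)$, the outcome is in the core. Conversely, Corollary 3.2 realizes every core vector by a solution with no negative slack. □

**Proof of Theorem 2.7.** By Theorem 2.6, it suffices to show that a stable solution is balanced exactly when its outcome $x$ is in the prekernel. All slacks and excesses are nonnegative, and each part has excess zero. Hence $\mu_x(u,v)=\mu_x(v,u)=0$ for agents in different parts.

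For $j\in A_i$, let $\mathrm{in}(j)$ and $\mathrm{out}(j)$ be the least slacks of arcs entering and leaving $j$. By (b) and (c), balance means that $\mathrm{in}(j)=\mathrm{out}(j)$ for every matched $j$. For distinct $j,j'\in A_i$ we claim that
$$\mu_x(i,j)=\mathrm{out}(j),\qquad \mu_x(j,i)=\mathrm{in}(j),\qquad \mu_x(j,j')=\min\{\mathrm{in}(j),\mathrm{out}(j')\}.$$
The inequalities $\ge$ follow from the last sentence of Lemma 3.1. For the third, distinguish whether the coalition contains $i$. The inequalities $\le$ hold because $S_a\cap R_i$ equals $R_i\setminus\{j\}$ when $a$ leaves $j$, and equals $\{j\}$ when $a$ enters $j$. These formulas show that $\mu_x$ is symmetric exactly when the solution is balanced. □

## 4 Finding the Nucleolus

From now on $M$ is optimal. Cycles are directed and simple, and a loop counts as a cycle. Potentials cancel around a cycle, so *the total slack of a cycle equals its length, whatever the potential*.

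### 4.1 A cycle criterion

**Definition 4.1.** A potential on a digraph with arc lengths is *min-balanced* if every arc lies on a cycle on which no arc has larger slack. Such a cycle is a *witness* for the arc.

The slack of an arc is then at least the mean arc length of its witness. Adding a constant to a potential changes no slack, so on $D$ we may assume $p_0=0$.

**Lemma 4.2.** *A min-balanced potential $p$ on $D$ with $p_0=0$ extends to a vector $x$ in the core.*

**Proof.** Let $C$ be a cycle of $D$. Carry out at once all the replacements named by the firms' arcs on $C$, omitting any new pair of weight zero. Each worker is hired at most once. If she was matched, the arc of $C$ leaving her releases her from her old contract. A firm gains a contract only through an arc leaving $0$. There is at most one such arc on $C$, and its firm has spare capacity. The result is therefore feasible, with weight $w(M)-\ell(C)$. Since $M$ is optimal, $\ell(C)\ge0$.

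Applying this to the witnesses shows that no slack is negative. For $k\in U$ the two wage arcs have slacks $p_k$ and $-p_k$, so $p_k=0$. Thus $p$ extends to a vector $x\in L$, which is in the core by Corollary 3.2. □

**Lemma 4.3.** *This vector $x$ is the nucleolus. More precisely, $\theta(y)$ is lexicographically smaller than $\theta(x)$ for every $y\ne x$ with $y(N)\le\nu(N)$.*

**Proof.** If $y$ is outside the core, it has a negative excess and $x$ has none. So assume that $y$ is in the core, and hence in $L$. Call a set $S$ *moved* if $y(S)\ne x(S)$. Choose a moved set $S$ for which $t=\epsilon_x(S)$ is smallest.

The list of $S$ in Lemma 3.1 contains an arc $a$ with $\sigma_y(a)\ne\sigma_x(a)$. The slacks at $x$ of the listed arcs are nonnegative and sum to $t$, so $\sigma_x(a)\le t$. The witness of $a$ has the same total slack at $x$ and at $y$. It therefore contains an arc $b$ with
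$$\sigma_y(b)<\sigma_x(b)\le\sigma_x(a)\le t.$$
So $S_b$ is moved, and $\epsilon_y(S_b)<t$.

Suppose $\theta(x)$ has $r$ entries below $t$. They come from unmoved sets, so they also occur in $\theta(y)$, and $S_b$ supplies one more entry below $t$. Hence $\theta(y)_q\le\theta(x)_q$ for $q\le r$, and $\theta(y)_{r+1}<t\le\theta(x)_{r+1}$. □

### 4.2 Computing the potential

**Lemma 4.4** (Schneider and Schneider [14, 15]). *A strongly connected digraph with $h$ vertices, $e$ arcs and rational lengths has a min-balanced potential. One can be found in strongly polynomial time, with $O(h^2e)$ arithmetic operations.*

**Proof.** We use induction on $h$. A loop is its own witness, so delete all loops. If $h=1$, take the zero potential. Otherwise, find a cycle $C$ of minimum mean length $\lambda$. The lengths $\ell-\lambda$ admit no negative cycle. Let $p_v$ be the least $(\ell-\lambda)$-length of a walk, possibly empty, that starts at $v$. Then $\sigma_p\ge\lambda$ on every arc, and so $\sigma_p=\lambda$ on $C$.

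Contract $C$ to one vertex, keep all arcs not on $C$, and give them the lengths $\sigma_p$. By induction the contracted graph has a min-balanced potential $q$. View $q$ as a potential on the original graph that is constant on $C$. We claim that $p+q$ is min-balanced.

The arcs of $C$ still have slack $\lambda$, so $C$ is a witness for each of them. Any other arc $a$ has a witness $C'$ in the contracted graph. All lengths there are at least $\lambda$, so $a$ has slack at least $\lambda$. In the original graph, $C'$ is either a cycle or a path that meets $C$ exactly in its two ends. In the latter case, close it with a path along $C$. The added arcs have slack $\lambda$, so we obtain a witness for $a$.

There are fewer than $h$ contractions. Each takes $O(he)$ operations, using Karp's algorithm [6] for $C$ and Bellman–Ford for $p$. Each multiplies a common denominator of the lengths by $|C|\le h$, and their largest absolute value by $O(h)$. Thus all numbers have polynomial size. □

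**Proof of Theorem 2.5.** Find an optimal $M$. This is a minimum-cost flow problem that needs at most $n$ shortest-path augmentations, or $O(n^3)$ operations. Build $D$, which has $O(n)$ vertices and $O(n^2)$ arcs. By Lemma 4.4, compute a min-balanced potential $p$ with $p_0=0$ in $O(n^4)$ operations. Pay $p_j$ to each worker $j$ and $\sum_{j\in A_i}(w_{ij}-p_j)$ to each firm $i$. By Lemma 4.2 and Corollary 3.2 this is an outcome, and by Lemma 4.3 it is the nucleolus. □

**Remark 4.5.** Young, Tarjan and Orlin [18] compute, in $O(he+h^2\log h)$ operations, a potential on a strongly connected digraph with the following property: for every nonempty proper set of vertices, the least slack entering the set equals the least slack leaving it.

Such a potential is min-balanced. Given an arc $u\to v$ of slack $t$, consider the vertices reachable from $v$ along arcs of slack at most $t$. No such arc leaves this set, so none enters it. The set therefore contains $u$, which gives a witness. Using their algorithm in place of Lemma 4.4 computes the nucleolus in $O(n^3)$ arithmetic operations, in particular for one-to-one assignment games.

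## References

[1] A. Atay, M. Núñez and T. Solymosi. A many-to-one job market: more about the core and the competitive salaries. arXiv:2404.04847, 2024.

[2] M. Bateni, M. Hajiaghayi, N. Immorlica and H. Mahini. The cooperative game theory foundations of network bargaining games. *ICALP*, 2010. Theorem numbers refer to the arXiv version of April 2010.

[3] M. Benedek, P. Biró, M. Johnson, D. Paulusma and X. Ye. The complexity of matching games: a survey. arXiv:2202.06898.

[4] D. Granot, F. Granot and W. Zhu. Characterization sets for the nucleolus. *Int. J. Game Theory* 27:359–374, 1998.

[5] G. Huberman. The nucleolus and the essential coalitions. In *Analysis and Optimization of Systems*, pages 416–422. Springer, 1980.

[6] R. M. Karp. A characterization of the minimum cycle mean in a digraph. *Discrete Math.* 23:309–311, 1978.

[7] J. Kleinberg and É. Tardos. Balanced outcomes in social exchange networks. *STOC*, 2008.

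[8] E. Kohlberg. On the nucleolus of a characteristic function game. *SIAM J. Appl. Math.* 20:62–66, 1971.

[9] J. Könemann, J. Toth and F. Zhou. On the complexity of nucleolus computation for bipartite $b$-matching games. arXiv:2105.07161, 2021.

[10] P. Liu, H. Xiao, X. Chen and Q. Fang. Matroid packing games: the core and the nucleolus. arXiv:2609.37278, 2026.

[11] H. Reijnierse and J. Potters. The $\mathcal B$-nucleolus of TU-games. *Games Econ. Behav.* 24:77–96, 1998.

[12] U. G. Rothblum, H. Schneider and M. H. Schneider. Characterizations of max-balanced flows. *Discrete Appl. Math.* 39:241–261, 1992.

[13] D. Schmeidler. The nucleolus of a characteristic function game. *SIAM J. Appl. Math.* 17:1163–1170, 1969.

[14] H. Schneider and M. H. Schneider. Towers and cycle covers for max-balanced graphs. *Congr. Numer.* 73, 1990.

[15] H. Schneider and M. H. Schneider. Max-balancing weighted directed graphs and matrix scaling. *Math. Oper. Res.* 16:208–222, 1991.

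[16] T. Solymosi and T. E. S. Raghavan. An algorithm for finding the nucleolus of assignment games. *Int. J. Game Theory* 23:119–143, 1994.

[17] M. Sotomayor. A labor market with heterogeneous firms and workers. *Int. J. Game Theory* 31:269–283, 2002.

[18] N. E. Young, R. E. Tarjan and J. B. Orlin. Faster parametric shortest path and minimum-balance algorithms. *Networks* 21:205–221, 1991.
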